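\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Dominance drawings without transitive closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show how to test whether the reachability order of a directed acyclic graph has dimension at most two, and if so to find a realizer, in deterministic $O(N\log(2n^2/N))$ time. Here $n$ is the number of vertices and $N$ is the total number of vertices and edges. The graph need not be transitively closed or reduced. The best previous bound, due to Ma and Spinrad in 1991, was $O(n^2)$. Ours is never larger, and is always within a logarithmic factor of linear. In the same time we obtain a dominance drawing, constant-time reachability labels, and the transitive reduction of any graph that passes the test.
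\end{abstract}

\section{Introduction}

The most basic question about two vertices of a directed acyclic graph (DAG) is whether one can reach the other. A \emph{dominance drawing} answers all such questions at once. It places the vertices in the plane so that there is a path from $u$ to $v$ exactly when $v$ lies above and to the right of $u$. Such a drawing is also a data structure, since it stores the whole reachability relation in two integers per vertex. It exists if and only if the reachability order has dimension at most two in the sense of Dushnik and Miller~\cite{DM}.

Two is the largest dimension that we can expect to recognize efficiently, because testing for dimension at most three is NP-complete~\cite{Yan}. Spinrad and Valdes~\cite{SV} recognized two-dimensional orders in $O(n^2)$ time, and McConnell and Spinrad~\cite{MS99} reduced this to linear time. Their input, however, is the order itself, so ``linear'' counts every comparable pair. An order is usually given by a much smaller graph, such as its Hasse diagram, and a graph with $n-1$ edges can already have $\binom n2$ comparable pairs. Ma and Spinrad~\cite{MaS} showed that $O(n^2)$ time suffices when the input is an arbitrary DAG. To our knowledge this bound has not been improved, even for Hasse diagrams.

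Linear time is known for some special classes. Series-parallel orders~\cite{VTL} and interval orders~\cite{Gab} can be recognized in linear time from any DAG that generates them, and planar st-graphs have dominance drawings that can be found in linear time~\cite{Kam,DTT}. General methods for reachability relations of bounded VC-dimension, such as the one in~\cite{KW}, lose a polynomial factor.

In this paper we solve the two-dimensional problem for all DAGs in near-linear time. For a graph with $n$ vertices and $m$ edges, and with $N=n+m$, our results are as follows.
\begin{itemize}
\item We decide whether the reachability order has dimension at most two, and if so construct a realizer, in $O(N\log(2n^2/N))$ time. This bound is $O(N\log n)$ for every graph, $O(N)$ for dense graphs, and $o(n^2)$ whenever $m=o(n^2)$.
\item For graphs that pass the test, we find the transitive reduction within the same bound, and the Dedekind--MacNeille completion in output-sensitive time.
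\item We give two reductions that limit how far the result can be extended. A near-linear algorithm for the modular decomposition of an arbitrary reachability order would detect triangles in near-linear time. A near-linear dimension test for a designated subset of the vertices would solve the orthogonal vectors problem in near-linear time.
\end{itemize}

\section{Preliminaries}

\subsection{Posets and Realizers}

Let $G=(V,E)$ be a DAG without parallel edges. Its \emph{reachability order} $P$ has $u\le v$ whenever $G$ has a path from $u$ to $v$. If $u<v$ we say that $u$ is \emph{below} $v$ and that $v$ is \emph{above} $u$. We write $G[S]$ and $P[S]$ for the subgraph and suborder induced by a set $S$. A subset $X\subseteq S$ is a \emph{down-set} of $S$ if it contains every vertex of $S$ that is below one of its members. \emph{Up-sets} are defined symmetrically.

A set $S$ is \emph{convex} if $u<w<v$ and $u,v\in S$ imply $w\in S$. In this case $P[S]$ is the reachability order of $G[S]$. Down-sets and up-sets of a convex set are convex.

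By a \emph{realizer} of $P$ we mean a pair $(L_1,L_2)$ of linear orders on $V$ such that $u<v$ if and only if $u$ precedes $v$ in both. Thus $\dim(P)\le2$ exactly when $P$ has a realizer. The positions $x(v)$ and $y(v)$ of $v$ in $L_1$ and $L_2$ are its coordinates in a dominance drawing. Every interval of $L_1$ or $L_2$ is convex.

We say that $u$ is \emph{left of} $v$, and $v$ is \emph{right of} $u$, if $x(u)<x(v)$ and $y(u)>y(v)$. This relation is transitive, and two vertices are incomparable exactly when one is left of the other. Exchanging $L_1$ and $L_2$ exchanges left and right.

\subsection{Modules}

A nonempty set $M$ is a \emph{module} if each vertex outside it is above all of $M$, below all of $M$, or incomparable to all of $M$. We use the following immediate consequences of the definition. Modules are convex. If $M$ is a module, then so is each module of $P[M]$, and in particular each connected component of $G[M]$. A nonempty set that is an interval of both orders of a realizer is a module.

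For a module $M$, let $G/M$ be obtained by contracting $M$ to one vertex and removing loops and duplicate edges. This graph is acyclic, and its reachability order is isomorphic to $P[(V\setminus M)\cup\{s\}]$ for any $s\in M$. Given realizers for $G/M$ and $G[M]$, we get one for $G$ by \emph{substitution}: in each of the two orders for $G/M$, replace the contracted vertex by the corresponding order of $M$.

\subsection{Vertex Partitioning}

The closest earlier methods refine a partition of the vertices by repeatedly splitting a class according to its comparabilities with an outside vertex~\cite{MaS,MS99,MS00}. We take two ideas from the ordered vertex partitioning of McConnell and Spinrad~\cite{MS00}. One is that a first round of splitting locates an extreme part of the order, from which a second round can begin. The other, which goes back to Hopcroft~\cite{Hop}, is to avoid processing the largest part of a split. We also use the technique of Even and Shiloach~\cite{ES} of running two searches until one of them finishes.

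Our difficulty is that the comparabilities of a vertex are not available. An edge from a class to an outside vertex $z$ may be evidence that $z$ splits the class, or it may be a transitive edge with the whole class below $z$. We cannot afford a graph search to tell these cases apart. We will handle two situations in which no search is needed: when only one class is being followed, and when the classes are known to be intervals of a realizer.

\subsection{Sizes and Stored Sets}

For a nonempty set $S$, let $\nu(S)=|S|-1$, and let its \emph{size} $\mu(S)$ be $\nu(S)$ plus the number of edges of $G[S]$. We use the same notation for whole graphs. If $\emptyset\ne X\subsetneq S$, then
\begin{equation}\label{eq:size}
\mu(S)-\mu(S\setminus X)=|X|+\#\{\text{edges of $G[S]$ with an endpoint in $X$}\}.
\end{equation}
For a module $M$ we have $\nu(G/M)=\nu(G)-\nu(M)$ and $\mu(G/M)\le\mu(G)-\mu(M)$.

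We work on a RAM with $O(\log n)$-bit words. A \emph{stored set} $S$ consists of cross-linked, doubly linked adjacency lists for $G[S]$, lists of its vertices, sources and sinks, and the numbers $|S|$ and $\mu(S)$. Each vertex points to its set. Given a list of the vertices of $X$, we can \emph{detach} $X$ from $S$, producing stored sets $X$ and $S\setminus X$, in time proportional to~\eqref{eq:size}.

To \emph{split $S$ at} a nonempty set $Z\subseteq S$ means to divide it into the set $S_1$ of vertices that reach $Z$ in $G[S]$ and the remainder $S_2$. The split is \emph{proper} if $S_2\ne\emptyset$.

\section{Finding a Realizer}\label{sec:alg}

Our algorithm is recursive. A graph with one vertex has a trivial realizer, so let $G$ be the graph of the current call and assume that it has at least two vertices. Call a set \emph{heavy} if its size exceeds $\mu(G)/2$, and \emph{light} otherwise. Singletons are light, and two disjoint sets cannot both be heavy.

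The first two phases use a subroutine that we call \emph{shrinking}. It maintains one nonempty stored set $S$, initially the whole vertex set, and two stacks of discarded vertices. When we discard an up-set of $S$, its members become \emph{upper} vertices, and are pushed onto the upper stack so that they will be popped in topological order. When we discard a down-set, its members become \emph{lower} vertices, and are pushed onto the lower stack so that they will be popped in reverse topological order.

A step of the subroutine pops a vertex $z$ from either stack and \emph{examines} it. For an upper vertex this is done as follows.
\begin{itemize}
\item If an in-neighbor of $z$ is a marked upper vertex, mark $z$.
\item Otherwise, if $z$ has in-neighbors in $S$, split $S$ at the set of these in-neighbors. If the split is not proper, mark $z$. If it is proper, the caller chooses between discarding the up-set $S_2$ and marking $z$, or discarding the down-set $S_1$.
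\end{itemize}
Lower vertices are examined symmetrically, with all edges reversed.

In the first phase we find a heavy module that cannot usefully be made smaller.
\begin{enumerate}
\item[1.]
\begin{enumerate}
\item Run the shrinking subroutine on $G$, keeping a part of largest size at each proper split. Whenever both stacks are empty, call the current set a \emph{checkpoint} and discard one of its sources as a down-set. Stop as soon as $S$ is light. Let $M_1$ be the last checkpoint, which can be recovered from the order of the discards.
\item Do the same on $G[M_1]$, but discard a sink as an up-set at each checkpoint. Heaviness is still measured against $\mu(G)$. Let $M_2$ be the last checkpoint.
\item If $G[M_2]$ has a heavy connected component, let $M$ be that component. Otherwise let $M=M_2$.
\end{enumerate}
\end{enumerate}

Next we divide $M$ into smaller modules, called \emph{cells}, and list the cells in two orders, as \emph{columns} and as \emph{rows}. If $G[M]$ is disconnected, its components are the cells. We list them in any order as columns and in the opposite order as rows, and skip to phase~4. Otherwise, the second phase finds one vertical cut through a drawing of $M$.
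\begin{enumerate}
\item[2.] Choose a source $v$ of $G[M]$. If $v$ reaches all of $M$, let $I=\{v\}$. Otherwise, run the shrinking subroutine on $G[M]$, first discarding the up-set of vertices reachable from $v$ (including $v$). Keep $S_2$ at every proper split. When both stacks are empty, let $I$ be the set of vertices of $M$ that reach $S$.
\end{enumerate}

In the third phase we propagate this cut. We maintain two ordered partitions of $M$ into stored sets, the columns and the rows, each with a first-in-first-out queue of \emph{records}. Whenever a class is replaced by a sequence of parts $S_1,\dots,S_k$, we choose a part $S_j$ of largest size and append the records
\[
(S_1,\mathit{first}),\dots,(S_{j-1},\mathit{first}),\
(S_k,\mathit{last}),\dots,(S_{j+1},\mathit{last})
\]
to the queue of that partition. Each record holds its own copy of the vertex list. The records describe the replacement as a sequence of cuts, each of which removes one part from an end of what remains of the class.
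\begin{enumerate}
\item[3.] Begin with $M$ as the only row and the only column, and replace the column by $I,\,M\setminus I$. While either queue is nonempty, remove its oldest record and process it.

To process a column record $(Q,\mathit{last})$, group the vertices of $Q$ by their current rows. For each row $R$ such that $B=R\cap Q$ and $A=R\setminus Q$ are both nonempty, \emph{divide} $R$ as follows.
\begin{enumerate}
\item List the in-neighbors in $R$ of each vertex of $B$, and detach $B$. We will partition $A$ into \emph{blocks}, each labeled by a range of integers. Initially $A$ is one block, with range $(0,|A|]$.
\item For each $b\in B$ in topological order, compute a number $\theta(b)$. Let $p$ be the largest value of $\theta$ on an in-neighbor of $b$ in $B$, or $0$ if there is none. Among the blocks containing an in-neighbor of $b$, let $K$ have the highest range, $(\ell,r]$.
\begin{enumerate}
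\item If there is no such block, or if $r\le p$, set $\theta(b)=p$.
\item Otherwise, split $K$ into $K_1$ and $K_2$ at the in-neighbors of $b$ in $K$. Set $\theta(b)=\ell+|K_1|$. Give $K_1$ the range $(\ell,\theta(b)]$, and give $K_2$, if it is nonempty, the range $(\theta(b),r]$.
\end{enumerate}
\item Replace $R$ by the blocks, in the order of their ranges, together with the nonempty sets $\theta^{-1}(t)$. Place $\theta^{-1}(0)$ first, and for $t>0$ place $\theta^{-1}(t)$ just after the block whose range ends at $t$.
\end{enumerate}
A record $(Q,\mathit{first})$ is processed in the same way with all edges reversed, and the resulting sequence of parts is reversed. Row records are processed with the roles of rows and columns exchanged.
\end{enumerate}
We will show that when both queues are empty, the rows and the columns are the same sets. These sets are the cells.

For example, suppose that $G[M]$ has the three edges $ac$, $bc$ and $bd$. Starting from $v=a$, phase~2 shrinks $\{b,d\}$ to $\{d\}$ and returns $I=\{b,d\}$. Dividing the single row with $B=\{a,c\}$ gives $\theta(a)=0$ and $\theta(c)=1$, and hence the rows $a,b,c,d$. The row records then produce the columns $b,d,a,c$.

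The fourth phase solves the pieces and puts them together.
\begin{enumerate}
\item[4.] If some cell is heavy, reject the input. Otherwise, recursively compute a pair of orders for $G/M$ and for each graph $G[C]$, where $C$ is a cell. Concatenate the first orders of the cells in column order, and their second orders in row order. Substitute the resulting pair into the pair for $G/M$.
\end{enumerate}

On an input of higher dimension, these phases may return two orders that do not form a realizer. We therefore check the result once, after the outermost call.
\begin{enumerate}
\item[5.] Let $x$ and $y$ give the positions in the two orders, and let $U(v)=\{w: x(w)\ge x(v),\ y(w)\ge y(v)\}$. Accept if and only if every edge goes forward in both orders and, for every vertex $v$,
\[
|U(v)|=1+\Bigl|\bigcup_{vw\in E}U(w)\Bigr|.
\]
\end{enumerate}

\section{Algorithm Correctness and Running Time}

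We first analyze the two subroutines. We then prove that the phases are correct, and finally bound their total cost.

\begin{lemma}\label{lem:split}
A stored set $S$ can be split at $Z$ in time $O(|Z|)$ if the split is not proper, and otherwise in time
\[
O\bigl(|Z|+\mu(S)-\max\{\mu(S_1),\mu(S_2)\}\bigr).
\]
\end{lemma}

\begin{proof}
Flag the vertices of $Z$, and alternate the steps of two searches in $G[S]$. The first lists $S_1$ by searching backwards from $Z$. The second lists $S_2$, using the fact that a vertex belongs to $S_2$ exactly when it is not in $Z$ and all of its out-neighbors belong to $S_2$. It starts from the unflagged sinks, scans the incoming edges of each vertex that it finds, and counts the out-neighbors found so far for each vertex that it touches. At most $|Z|$ sinks are flagged.

If $S_2$ is empty, the second search finishes in $O(|Z|)$ steps. Otherwise, by~\eqref{eq:size}, search $i$ finishes in $O(|Z|+\mu(S)-\mu(S_{3-i}))$ steps. We stop when either search finishes, clear the flags and counters, and detach the part that it found. This search has already scanned the vertices and internal edges of that part. The only additional cost comes from the edges between the two parts, of which there are fewer than $\mu(S)-\mu(S_1)-\mu(S_2)$.
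\end{proof}

\begin{lemma}\label{lem:shrink}
When the shrinking subroutine makes a proper split while examining $z$, the vertices of $S_1$ are comparable to $z$ and those of $S_2$ are not. Whenever both stacks are empty, $S$ is a module. A whole run on a graph $H$ with at least two vertices takes $O(\mu(H))$ time.
\end{lemma}

\begin{proof}
Since we discard only up-sets and down-sets, $S$ stays convex, no upper vertex is below a vertex of $S$, and no lower vertex is above one. We prove by induction that each examined upper vertex is above all of $S$ if it is marked, and above none of $S$ if it is not. Both properties persist as $S$ shrinks. The argument for lower vertices is symmetric.

Consider the examination of an upper vertex $z$. If it has a marked upper in-neighbor, it is above all of $S$. Suppose that it has none, let $s\in S$ be below $z$, and let $wz$ be the last edge of a path from $s$ to $z$. We claim that $w\in S$.

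If not, then $w$ is above $s$, so it is an upper vertex. It was not discarded earlier than $z$, because the up-set containing $w$ would then have contained $z$. So either $w$ was discarded later than $z$, or they were discarded together and $w$ comes first in topological order. In both cases $w$ was popped before $z$. By induction $w$ is marked, a contradiction.

It follows from the claim and convexity that the vertices of $S$ below $z$ are exactly those that reach an in-neighbor of $z$ within $G[S]$. Hence the split is as stated, and $z$ is marked correctly whichever part is kept. When both stacks are empty, every vertex outside $S$ has been examined, so $S$ is a module.

Each vertex is examined at most once. Scanning its edges in $H$ pays for the term $|Z|$ in Lemma~\ref{lem:split}. The remaining cost of splitting, and the cost of detaching and topologically sorting each discarded set, are proportional to the decrease in $\mu(S)$. These decreases sum to at most $\mu(H)$.
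\end{proof}

\begin{lemma}\label{lem:heavy}
Phase~1 finds a heavy module $M$. If $G[M]$ is disconnected, all of its components are light. If it is connected, every module properly contained in $M$ is light.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shrink}, every checkpoint is a heavy module. Let $v$ be the source discarded at the checkpoint $M_1$. We claim that every heavy module $H\subseteq M_1$ contains $v$.

Otherwise $H\subseteq S$ just after $v$ is discarded. At each subsequent proper split, the examined vertex lies outside $H$, so by Lemma~\ref{lem:shrink} all of $H$ lies in one part. That part is heavy, and it is kept. Thus $S$ remains heavy until the stacks are empty again, contradicting the choice of $M_1$ as the last checkpoint.

In the same way, some sink $z$ of $G[M_2]$ belongs to every heavy module $H\subseteq M_2$. Such a module contains both $v$ and $z$. A vertex of $M_2\setminus H$ that was comparable to a vertex of $H$ would therefore be below $v$ or above $z$, and both are impossible. So $H$ is a union of components of $G[M_2]$.

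If one component is heavy, then it is $M$, and it properly contains no heavy module. If none is heavy, then $M=M_2$, and $G[M]$ is disconnected with light components.
\end{proof}

\begin{lemma}\label{lem:cut}
The set $I$ found in phase~2 is a nonempty proper subset of $M$. If $P[M]$ has a realizer, then it has one in which $I$ is an initial segment of $L_1$.
\end{lemma}

\begin{proof}
We have $|M|\ge2$ because $M$ is heavy, so the statement is clear when $v$ reaches all of $M$. Otherwise, since $v$ is a source, the first discard leaves exactly the vertices incomparable to $v$. It follows that $I$ is nonempty and omits $v$.

Fix any realizer of $P[M]$. We show that the following holds from the first discard onwards:
\begin{quote}
If $s\in S$ is left of $v$, then every vertex left of $s$ is in $S$. If $s\in S$ is right of $v$, then every vertex right of $s$ is in $S$.
\end{quote}
Initially this follows from transitivity. By Lemma~\ref{lem:shrink}, each later change replaces $S$ by the set $S'$ of its vertices that are incomparable to some $z\notin S$. Let $s\in S'$ be left of $v$, and let $t$ be left of $s$. Then $t\in S$. Since $z\notin S$, it is not left of $s$, so it must be right of $s$. Hence $t$ is left of $z$, and $t\in S'$. The other case is symmetric.

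The final set $S$ is a module. Choose $s\in S$. By exchanging the two orders if necessary, we may assume that $s$ is left of $v$. Delete $S\setminus\{s\}$ from the realizer. No remaining vertex is left of $s$, so the vertices that precede $s$ in $L_1$ are exactly those below it. Now substitute a realizer of $P[S]$ for $s$. In the resulting realizer of $P[M]$, the set $S$ and the vertices below it form an initial segment of $L_1$, and this segment is $I$.
\end{proof}

\begin{lemma}\label{lem:divide}
Let $(L_1,L_2)$ be a realizer of $P[M]$. Suppose that $R=A\cup B$ is an interval of $L_2$ and that all of $A$ precedes all of $B$ in $L_1$. Then steps~3(a)--(c) partition $R$ into intervals of $L_2$, listed in their correct order.
\end{lemma}

\begin{proof}
Number the vertices of $A$ from $1$ to $|A|$ along $L_2$. For $a\in A$ and $b\in B$, we have $a<b$ exactly when $a$ precedes $b$ in $L_2$. So the vertices of $A$ below $b$ are those numbered $1,\dots,t(b)$, for some $t(b)\ge0$. We prove by induction that $\theta(b)=t(b)$, and that a block with range $(\ell,r]$ consists of the vertices numbered $\ell+1,\dots,r$. Such a block is convex, because $R$ is convex and no vertex of $B$ is below a vertex of $A$. Note also that every assigned value of $\theta$ is zero or the end of a range.

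When $b$ is processed, let $q$ be the highest number of an in-neighbor of $b$ in $A$, or $0$ if there is none. Every path from $A$ to $b$ stays within $R$, and its last edge comes from $A$ or from $B$. Hence $t(b)=\max\{p,q\}$. In case~(i) we have $q\le p$, so $\theta(b)$ is correct.

In case~(ii) we have $p<r$, and therefore $p\le\ell<q\le r$ and $t(b)=q$. Let $a\in K$ have number at most $q$. Then $a$ is below $b$. Since its number exceeds $p$, it is not below any in-neighbor of $b$ in $B$. So it reaches an in-neighbor of $b$ in $A$. That in-neighbor has a number between the number of $a$ and $q$, so it lies in $K$, and by convexity $a\in K_1$. Conversely, every vertex of $K_1$ has number at most $q$. Thus $K_1$ consists of the vertices numbered $\ell+1,\dots,q$, which completes the induction.

The sets $\theta^{-1}(t)$ are therefore the maximal runs of vertices of $B$ along $R$. Every boundary between two blocks is a value of $\theta$, so the blocks are the maximal runs of vertices of $A$. Step~3(c) lists these runs in order.
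\end{proof}

\begin{lemma}\label{lem:refine}
Phase~3 terminates on every input. At the end, the rows and columns are the same sets, and there are at least two of them. If $(L_1,L_2)$ is a realizer of $P[M]$ in which $I$ is an initial segment of $L_1$, then the columns are intervals of $L_1$ and the rows are intervals of $L_2$, each listed in their correct order.
\end{lemma}

\begin{proof}
Each record accounts for one new class, so only finitely many are created. Let $\mathcal X_i$ be the partition of $M$ made by the cuts of the first $i$ column records. After these records have been processed, each row lies within one class of $\mathcal X_i$. This follows by induction, because processing a record with set $Q$ separates $R\cap Q$ from $R\setminus Q$ in every row $R$, and rows are never merged. In particular:
\begin{quote}
$(*)$\quad When we process a column record that cuts $Q$ from a set $T$, every row that meets $Q$ is contained in $T$.
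\end{quote}
The same statements hold with rows and columns exchanged. When both queues are empty, each row lies within a column and each column lies within a row, so the two partitions are equal. They refine $\{I,M\setminus I\}$.

The last assertion of the lemma is true initially. Suppose that it has held so far. Then the set $Q$ of each column record is an initial or final segment of $T$ in $L_1$, as indicated by its label. By~$(*)$, each row divided for a record $(Q,\mathit{last})$ satisfies the hypotheses of Lemma~\ref{lem:divide}, so the assertion is preserved. The other three kinds of record reduce to this one by reversing all edges and both orders, by exchanging the two orders, or by doing both.
\end{proof}

To bound the running time we use a potential function. For a set or graph with parameters $\nu$ and $\mu$, let
\[
f_j=\min\{\mu,\ 2^{(j+1)/2}\nu\}
\qquad\text{and}\qquad
\Phi=\mu+\sum_{j\ge0,\ 2^j\le\mu}f_j .
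\]
There are no parallel edges, so $\mu\le\nu+\binom{\nu+1}{2}\le2\nu^2$. A single vertex has potential zero.

\begin{lemma}\label{lem:potential}
A DAG with $n$ vertices and $N-n$ edges has potential $O(N\log(2n^2/N))$. Moreover, if $\sum_i\nu(H_i)\le\nu(H)$ and $\sum_i\mu(H_i)\le\mu(H)$, then
\[
\Phi(H)-\sum_i\Phi(H_i)\ \ge\ \mu(H)-\mu^*,
\]
where $\mu^*$ is the size of the unique $H_i$ with $\mu(H_i)>\mu(H)/2$, or zero if there is none.
\end{lemma}

\begin{proof}
For the first statement, assume $n\ge2$. The terms with $2^{(j+1)/2}\nu\le\mu$ form a geometric series with sum $O(\mu)$. The other terms equal $\mu$ and have $\mu^2/(2\nu^2)<2^j\le\mu$, so there are at most $1+\log_2(2\nu^2/\mu)$ of them. The bound follows from $\nu<n$ and $N/2\le\mu<N\le n^2$.

For the second statement, write $\mu_i=\mu(H_i)$. For every $j$ we have $f_j(H)\ge\sum_i f_j(H_i)$. Sum this inequality over the indices with $2^j\le\mu(H)$. The right side then includes every term of every sum in the definitions of the $\Phi(H_i)$.

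If $0<\mu_i\le\mu(H)/2$, it also includes the additional term $f_j(H_i)$ for which $\mu_i<2^j\le2\mu_i$. This term equals $\mu_i$, because $\mu_i^2\le2\mu_i\,\nu(H_i)^2\le2^{j+1}\nu(H_i)^2$. Therefore
\[
\Phi(H)-\sum_i\Phi(H_i)\ \ge\ \mu(H)-\sum_i\mu_i+\sum_{i:\ \mu_i\le\mu(H)/2}\mu_i\ =\ \mu(H)-\mu^*. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:time}
Phase~3 takes $O(\mu(M)+D)$ time on every input, where $D=\Phi(M)-\sum_C\Phi(C)$ and the sum is over the cells.
\end{lemma}

\begin{proof}
Initialization takes $O(\mu(M))$ time. By Lemma~\ref{lem:potential}, partitioning a set $S$ into parts $S_i$ lowers the total potential by at least $\mu(S)-\max_i\mu(S_i)\ge0$. Over the whole phase, the potential of the rows falls by $D$, and so does that of the columns.

Give a record that cuts $Q$ from $T$ the weight $\mu(T)-\mu(T\setminus Q)$. The weights of the records created by one replacement telescope to $\mu(S)-\max_i\mu(S_i)$. Hence all records together have weight at most $2D$.

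By~\eqref{eq:size}, the weight of a record counts the vertices of $Q$ and the edges of $G[T]$ incident to them. By~$(*)$, the classes divided for this record are disjoint subsets of $T$. Apart from the splits in step~3(b), dividing a class $R$ takes time proportional to $|B|$ plus the number of edges of $G[R]$ incident to $B$. Here we use that there are at most $|B|+1$ blocks, and that $B$ can be grouped by $\theta$ with a reusable array of buckets. The same bound covers the terms $|Z|$ of Lemma~\ref{lem:split}. So all of this work, including the creation of the record, is proportional to its weight.

It remains to pay for the other term of Lemma~\ref{lem:split}. For each proper split of a block, this term is at most the resulting fall in potential. Dividing a class is a sequence of refinements that includes these splits, and none of the refinements raises the potential. So these terms also sum to at most $2D$.
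\end{proof}

\begin{lemma}\label{lem:verify}
Phase~5 accepts exactly when the two orders form a realizer. It can be carried out in $O(N\log(2n^2/N))$ time.
\end{lemma}

\begin{proof}
If all edges go forward, then $U(w)\subseteq U(v)\setminus\{v\}$ for each edge $vw$. The counting condition therefore says that $U(v)=\{v\}\cup\bigcup_{vw\in E}U(w)$. The sets of reachable vertices satisfy this recurrence, and by induction in reverse topological order they are its only solution. This proves the first statement.

Sort all adjacency lists by $x$, using one bucket sort. Among the out-neighbors of $v$, keep those whose $y$-coordinate is smaller than that of every earlier one, and call them $w_1,\dots,w_d$. Let $c(i,j)$ count the vertices with $x\ge i$ and $y\ge j$. The union in phase~5 is a staircase containing
\[
\sum_{i=1}^{d}c\bigl(x(w_i),y(w_i)\bigr)-\sum_{i=1}^{d-1}c\bigl(x(w_{i+1}),y(w_i)\bigr)
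\]
vertices. We thus need $O(N)$ values of $c$. We obtain them by inserting the vertices in decreasing order of $x$ into a structure for suffix sums over $y$.

If $N<n^{3/2}$, we use a balanced tree of counters. This takes $O(N\log n)$ time, and in this range $\log n=O(\log(2n^2/N))$. Otherwise, we divide the $y$-coordinates into groups of $\lceil\sqrt n\rceil$ and store explicit suffix sums within and across the groups. An insertion then takes $O(\sqrt n)$ time and a query takes constant time, for a total of $O(N)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be any DAG with $n$ vertices and $m$ edges, and let $N=n+m$. The algorithm of Section~\ref{sec:alg} decides whether the reachability order of $G$ has dimension at most two, and if so returns a realizer, in deterministic $O(N\log(2n^2/N))$ time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:verify}, the algorithm accepts only when it has found a realizer. Conversely, suppose that $\dim(P)\le2$. We show by induction on $\mu(G)$ that the first four phases return one.

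We first observe that $P[M]$ has a realizer in which the cells are intervals of both orders, arranged as the columns in the first and as the rows in the second. If $G[M]$ is connected, this follows from Lemmas~\ref{lem:cut} and~\ref{lem:refine}. If it is disconnected, we obtain such a realizer by concatenating realizers of its components. In both cases the cells are modules properly contained in $M$, and by Lemma~\ref{lem:heavy} they are light. So phase~4 does not reject.

The graphs in the recursive calls are smaller than $G$, and their reachability orders are isomorphic to suborders of $P$. By induction the calls return realizers. The concatenated orders compare vertices of different cells as the realizer of $P[M]$ above does, and vertices of one cell as a realizer of that cell does. They therefore realize $P[M]$, and substitution gives a realizer of $P$.

For the running time, we make no assumption about the dimension. By Lemmas~\ref{lem:shrink} and~\ref{lem:time}, a call on a graph $G$ with at least two vertices takes $O(\mu(G)+D)$ time outside its recursive calls. This includes constructing the subproblems and solving those that have one vertex. Suppose that the call does not reject, and let
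\[
\Delta=\Phi(G)-\Phi(G/M)-\sum_C\Phi(C).
\]
All cells are light, and $\mu(G/M)<\mu(G)/2$ because $M$ is heavy. So Lemma~\ref{lem:potential} gives $\Delta\ge\mu(G)$. The same lemma gives $\Phi(G)\ge\Phi(G/M)+\Phi(M)$, and hence $\Delta\ge D$. The call therefore costs $O(\Delta)$.

A call that rejects costs $O(\Phi(G))$ and makes no recursive calls. Summed over the recursion tree, these costs telescope to a constant times the potential of the input graph. Lemmas~\ref{lem:potential} and~\ref{lem:verify} now give the stated bound.
\end{proof}

\section{Transitive Reductions and Lattice Completions}

Once a realizer is known, several other problems become questions about $n$ points in a grid.

\begin{corollary}
If the reachability order of $G$ has dimension at most two, then in $O(N\log(2n^2/N))$ time we can construct a dominance drawing in an $n\times n$ grid, labels of $2\lceil\log_2 n\rceil$ bits that answer reachability queries in constant time, and the transitive reduction of $G$.
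\end{corollary}

\begin{proof}
The coordinates $(x(v),y(v))$ give the drawing and the labels. The vertices $w_1,\dots,w_d$ in the proof of Lemma~\ref{lem:verify} are the minimal out-neighbors of $v$, so they are its out-neighbors in the transitive reduction.
\end{proof}

The Dedekind--MacNeille completion of $P$ is the smallest lattice containing it. Let $a_1,\dots,a_n$ and $b_1,\dots,b_n$ be the two orders of a realizer. Eppstein and Simons~\cite{EpS} show that the elements added by the completion, apart from a possible top and bottom, correspond to the points $(i+\frac12,j+\frac12)$ with $1\le i,j<n$ and
\[
y(a_i)<j<y(a_{i+1})-1,\qquad x(b_j)<i<x(b_{j+1})-1.
\]
They also show that dominance among these points and the original vertices agrees with the lattice order.

\begin{corollary}
If the reachability order of $G$ has dimension at most two, and its completion adds $k$ elements, then dominance coordinates for the completion can be found in $O(N\log n+k)$ time.
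\end{corollary}

\begin{proof}
Find a realizer by Theorem~\ref{thm:main}. For each $i$, the first condition above confines the point to a vertical segment. For each $j$, the second confines it to a horizontal segment. A plane sweep reports the intersections of these $O(n)$ segments in $O(n\log n+k)$ time. A missing top or bottom is placed beyond the corresponding corner of the grid.
\end{proof}

\section{Limits of the Method}

A natural approach to dimension two is to compute the modular decomposition first~\cite{MS99}. This is a tree representing all modules, from which one can read in constant time whether two given incomparable vertices form a module. Our algorithm finds only selected modules, and in phase~3 it relies on the existence of a realizer to do so. The following reduction shows why a general decomposition would be hard to obtain, since no near-linear algorithm for triangle detection is known.

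\begin{theorem}
If the modular decomposition of the reachability order of every DAG can be computed in time $T(N)$, then a triangle in a graph with $m$ edges can be detected in time $T(O(m))+O(m)$.
\end{theorem}

\begin{proof}
Make three copies $u_1,u_2,u_3$ of each non-isolated vertex $u$. For each ordered pair $(u,w)$ of adjacent vertices, add the edges $u_1w_2$ and $u_2w_3$. For each such pair also add two new sources $p$ and $q$, with edges $pu_1$, $qu_1$ and $qw_3$. Then $\{p,q\}$ is a module exactly when $u_1$ reaches $w_3$, that is, when the edge $uw$ lies in a triangle.
\end{proof}

It also matters that every vertex of the graph is an element of the order. In the \emph{orthogonal vectors} problem we are given two sets $A$ and $B$, each of $n$ vectors in $\{0,1\}^d$, and must decide whether some $a\in A$ and $b\in B$ have disjoint supports.

\begin{theorem}
If, given a DAG and a subset $W$ of its vertices, one can test whether $\dim(P[W])\le2$ in time $T(N)$, then the orthogonal vectors problem can be solved in time $T(O(nd))+O(nd)$.
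\end{theorem}

\begin{proof}
Let $W$ consist of three copies $A_1,A_2,A_3$ of $A$ and three copies $B_1,B_2,B_3$ of $B$. For each $i\ne j$, add a vertex with edges from all of $A_i$ and to all of $B_j$. For each $i$ and each coordinate, add a vertex with edges from the vectors of $A_i$, and to the vectors of $B_i$, that have a $1$ in that coordinate.

If there is no orthogonal pair, then $P[W]$ consists of one antichain entirely below another, and it has dimension two. If $a$ and $b$ are orthogonal, then their six copies satisfy $a_i<b_j$ exactly when $i\ne j$. This is the standard example of an order of dimension three~\cite{DM}.
\end{proof}

\section{Conclusions}

We have shown that two-dimensional orders can be recognized and drawn from any graph that generates them, in time within a logarithmic factor of the size of that graph. The quadratic cost of listing the comparable pairs can thus be avoided entirely. The algorithm is deterministic and uses only lists, arrays and counters.

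Our bound is optimal for dense graphs, but for sparse graphs we have not removed the logarithmic factor. Is linear time possible, at least when the input is transitively reduced? Can orders of interval dimension two also be recognized in near-linear time from a generating graph? If the reachability order is promised to have dimension three, can its transitive reduction be found in near-linear time, even though finding three linear orders that realize it is NP-hard? These questions remain open.

\end{document}
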